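# Mixed-Integer Convex Chance-Constrained Programs: Flatness Certificates and Optimal Sample Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many sampled constraints are needed before the solution of a convex program with $n$ integer and $d$ continuous variables violates a new constraint with probability at most $\epsilon$. The known guarantee that is independent of both the distribution and the ranges of the variables grows like $(d+1)2^n$. We show that the correct order, at confidence $1-\beta$, is
$$\frac{(n+1)(n+d)+\ln(1/\beta)}{\epsilon}.$$
The upper bound rests on exchanging the roles of budget and objective. A thin slab contains every feasible point within a cost budget exactly when the minimum cost of reaching its boundary exceeds that budget, and this cost has a short certificate. A family of polytopes gives a matching lower bound.

We also study the sample approximation that may violate a fraction of the constraints. Keeping track of the unused violation budget shows that near-optimal decisions have small packing numbers, although convex constraints have infinite VC dimension. This removes the logarithmic factor from the sampling-and-discarding bound when constraints are discarded optimally. At small fixed $\beta$, the resulting sample size is optimal for continuous and mixed-binary programs.

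## 1. Introduction

Many operational decisions are counts, such as vehicles dispatched or staff scheduled, and they must remain feasible under uncertainty that is known only through data. A common approach imposes the constraints observed in a sample and optimizes. Its value depends on whether the resulting decision also satisfies constraints that were not observed.

For continuous convex programs, the required sample size is linear in the number of variables and depends on no other feature of the model. With integer variables, the corresponding guarantee is exponential. Smaller bounds are available only under further restrictions, such as known ranges for the variables. This motivates determining what integrality actually costs.

Let $m=n+d\ge1$ and $\mathbb M=\mathbb Z^n\times\mathbb R^d$, and write $x=(z,u)$ for a decision. The decision lies in a convex set $\mathcal X$ and incurs a convex cost $c(x)$. The uncertain outcome determines a closed convex safety set $C\subseteq\mathbb R^m$ with unknown distribution $\mathbb P$. This set may encode any number of convex inequalities. With violation probability $V(x)=\mathbb P(x\notin C)$ and risk limit $\epsilon\in(0,1)$, the chance-constrained program is
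$$\min\{c(x)\mid x\in\mathcal X\cap\mathbb M,\ V(x)\le\epsilon\}.\tag{1}$$
Given samples $C_1,\dots,C_N$ and a level $\alpha\in[0,\epsilon)$, we solve
$$\min\big\{c(x)\ \big|\ x\in\mathcal X\cap\mathbb M,\ |\{i\mid x\notin C_i\}|\le\alpha N\big\}.\tag{2}$$
For $\alpha=0$, this is the *scenario program*. For $\alpha>0$, it is the *sample approximation*, which discards constraints optimally. We say that (2) *fails* if it is feasible and its solution $\hat x$ has $V(\hat x)>\epsilon$. We seek the sample size beyond which the failure probability is at most $\beta\in(0,1)$ on every instance.

### 1.1. Literature Review

The scenario approach bounds risk through the number of constraints that determine the solution. For $n=0$, Calafiore and Campi (2005) and Campi and Garatti (2008) establish the sample size $\Theta((d+\ln(1/\beta))/\epsilon)$. Calafiore et al. (2012) and De Loera et al. (2018) extend the argument to integer variables through the Helly number $(d+1)2^n$ of $\mathbb M$ (Doignon 1973, Averkov and Weismantel 2012). That Helly number is exact, and a factor $2^n$ is also necessary in the oracle complexity of these programs (Basu et al. 2023). To our knowledge, whether it is necessary in the sample size has remained open.

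Other guarantees use additional structure. A union bound over integer assignments gives linear dependence for binary variables, but it grows with the ranges of general integer variables (Luedtke and Ahmed 2008, Mohajerin Esfahani et al. 2015). Uniform convergence requires finite VC dimension (Alamo et al. 2009), which fails for convex sets already in the plane. The bounds of Campi et al. (2018) are evaluated after the problem is solved and do not prescribe $N$.

For $\alpha>0$, Calafiore (2010) and Campi and Garatti (2011) treat continuous programs under general discarding rules. With $\gamma=\epsilon-\alpha$, their bounds give a sample size of order
$$\frac{\epsilon}{\gamma^2}\Big(d\ln\frac{2\epsilon}{\gamma}+\ln\frac1\beta\Big).$$
Romao et al. (2023) remove the combinatorial factor behind the logarithm for a particular cascade of removals. That cascade does not solve (2).

Our approach has a parallel in distributionally robust optimization. Yang et al. (2026), extending the unconditional analysis of Chen et al. (2024), decide robust feasibility by comparing a budget with the minimum cost of reaching a risk boundary. They then strengthen their cuts by retaining the budget that an allocation leaves unused. The first idea resembles our treatment of the boundary of a lattice slab, and the second our treatment of the number of violated samples. Their theorems concern a different model and are not used here.

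We use established tools. Branching on a flat direction is due to Lenstra (1983). The block argument for stable compression is due to Bousquet et al. (2020). Our counting argument follows Clarkson and Shor (1989), and our packing bound is modeled on Haussler (1995).

### 1.2. Main Results and Contributions

We determine the sample size of the scenario program up to an absolute constant and sharpen the guarantee for the sample approximation.

1. **Polynomial Sample Size.** The scenario program needs only $O(((n+1)m+\ln(1/\beta))/\epsilon)$ samples. The bound requires no Lipschitz constant, no bound on the ranges of the variables, and no nondegeneracy condition.

2. **A Matching Lower Bound.** There are instances with polyhedral safety sets on which this many samples are necessary. Thus, the dependence on $n$ is quadratic, and each integer variable can cost as much as $\Omega(m)$ continuous ones.

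3. **Optimal Discarding.** The sample approximation needs only $O(\epsilon((n+1)m+\ln(1/\beta))/\gamma^2)$ samples. For continuous and mixed-binary programs, $(n+1)m$ can be replaced by $m$, and the resulting dependence on $m$, $\epsilon$, and $\gamma$ is optimal.

Section 2 constructs the certificates. Section 3 gives both bounds for the scenario program. Section 4 treats the sample approximation, and Section 5 concludes. Appendix A contains all proofs.

## 2. Flatness Certificates

This section replaces the exponential Helly certificate by a short certificate together with a few branching choices. We first fix the tie-breaking rule and then introduce the minimum cost of leaving a slab.

### 2.1. Convex Certificates

**Assumption 1.** We impose the following conditions throughout.

(i) The set $\mathcal X$ is compact and convex and meets $\mathbb M$, and $c:\mathbb R^m\to\mathbb R$ is convex.

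(ii) The samples are independent draws from $\mathbb P$, and the events considered below are measurable.

Write $x\prec x'$ if $(c(x),x_1,\dots,x_m)$ is lexicographically smaller than $(c(x'),x'_1,\dots,x'_m)$. The sets $\{x\mid x\prec y\}$ and $\{x\mid x\preceq y\}$ are convex, and every nonempty compact set has a least element. Minima of sets of points refer to this order, including the solution $\hat x$ of (2). We set $\min\varnothing=\infty$, a symbol above all points.

A *family* $\mathcal F$ is a finite indexed collection of closed convex sets. Its continuous relaxation and its solution are
$$\mathcal R(\mathcal F)=\mathcal X\cap\bigcap_{C\in\mathcal F}C,\qquad x(\mathcal F)=\min\big(\mathcal R(\mathcal F)\cap\mathbb M\big).$$
The next lemma is the standard consequence of Helly's theorem.

**Lemma 1.** *Let $Y\subseteq\mathbb R^m$ be closed and convex, of dimension at most $r$. Every family $\mathcal F$ has a subfamily $\mathcal G$ with $|\mathcal G|\le r+1$ and $\min(Y\cap\mathcal R(\mathcal G))=\min(Y\cap\mathcal R(\mathcal F))$.*

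### 2.2. Minimum Cost to the Boundary of a Slab

Let $\mathcal Z$ be the finite set of integer parts of the points in $\mathcal X\cap\mathbb M$. A *fiber* is a set $A=\operatorname{aff}(\mathcal Z')\times\mathbb R^d$ with $\varnothing\ne\mathcal Z'\subseteq\mathcal Z$. Its *rank* is the dimension of $\operatorname{aff}(\mathcal Z')$.

We use the flatness theorem of Kannan and Lovász (1988). It provides an absolute constant $\kappa_0\ge1$ such that every convex body in $\mathbb R^r$ containing no point of $\mathbb Z^r$ has width at most $\kappa_0r^2$ along some nonzero integer vector. Set $w=\lfloor2\kappa_0n^2\rfloor+1$.

A *slab* of $A$ is a pair $\sigma=(a,b)\in\mathbb Z^n\times\mathbb Z$ for which $a^\top z$ is nonconstant on $A$. It represents the region $\{x\in A\mid b<a^\top z<b+w+1\}$, which admits $w$ integer values of $a^\top z$. The cheapest point of the relaxation on or beyond its boundary is
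$$\vartheta(\sigma,\mathcal F)=\min\{x\in\mathcal R(\mathcal F)\cap A\mid a^\top z\le b\ \text{ or }\ a^\top z\ge b+w+1\}.$$
For every point $y$, viewed as a cost budget,
$$\sigma\text{ contains }\{x\in\mathcal R(\mathcal F)\cap A\mid x\preceq y\}\quad\Longleftrightarrow\quad\vartheta(\sigma,\mathcal F)\succ y.\tag{3}$$

**Lemma 2.** *If $x(\mathcal F)$ lies in a fiber $A$ of positive rank, then some slab $\sigma$ of $A$ satisfies $\vartheta(\sigma,\mathcal F)\succ x(\mathcal F)$.*

The slab in Lemma 2 depends on the budget $x(\mathcal F)$, which may take exponentially many constraints to certify. Equivalence (3) lets us dispense with this budget. If any slab contains all points within the budget, then so does the slab that is most expensive to leave. Its value $\vartheta$ is determined by two continuous convex programs, and hence by at most $2(m+1)$ constraints. One of $w$ choices then reduces the rank.

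To state the consequence, define a *rule* as a map $\varphi$ that assigns to each family either $\infty$ or a point of $\mathcal R(\mathcal F)\cap\mathbb M$. The rule is *$D$-stable* if every $\mathcal F$ has a subfamily $\mathcal G$ with $|\mathcal G|\le D$ such that $\varphi(\mathcal F')=\varphi(\mathcal F)$ whenever $\mathcal G\subseteq\mathcal F'\subseteq\mathcal F$. Put
$$D=\min\Big\{(2n+1)(m+1)+\lceil n\ln w\rceil,\ \ d+1+\lceil\ln|\mathcal Z|\rceil\Big\}.\tag{4}$$
The first term is $O((n+1)m)$ for every $\mathcal X$. The second is at most $m+1$ for continuous and mixed-binary programs.

**Proposition 1.** *There are sets $\Phi_1,\Phi_2,\dots$ of $D$-stable rules, each of cardinality at most $e^D$, with the following property. If $x(\mathcal F)\ne\infty$, then $x(\mathcal F)\in\{\varphi(\mathcal F)\mid\varphi\in\Phi_t\}$ for all sufficiently large $t$.*

The index $t$ only restricts the search to finitely many slabs. The following example shows why a list of rules can be much more efficient than a single certificate.

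**Example 1.** Let $d=0$, $\mathcal X=[0,1]^n$, and $c(z)=\sum_i2^{i-1}z_i$. For each vertex other than $\mathbf 1$, impose the halfspace that cuts off this vertex alone. The solution is $\mathbf 1$, and deleting any of the $2^n-1$ constraints changes it. However, each coordinate slab with $b=-1$ contains $\mathcal X$, so it has $\vartheta=\infty$ without any constraint. Thus, $n$ branching choices identify the solution. ■

## 3. Sample Size of the Scenario Program

We now set $\alpha=0$. We first derive the guarantee from Proposition 1 and then show that its order cannot be improved.

### 3.1. Statistical Guarantee

**Theorem 1.** *The scenario program fails with probability at most $\beta$ whenever*
$$N\ge\frac{8D+2\ln(1/\beta)}{\epsilon}.$$

A certificate of size $D$ leaves half of the sample free to validate the output of a rule. The branching choices enter only through the logarithm of their number.

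**Remark 1.** Compactness is a convenience. Suppose that $\mathcal X$ is only closed and convex, and that (2) has a least solution whenever it is feasible. This solution is unchanged when $\mathcal X$ is intersected with a sufficiently large box. Since the first term of (4) does not depend on the box, Fatou's lemma extends Theorems 1 and 3 to this setting. ■

### 3.2. A Matching Lower Bound

The proof of Proposition 1 spends $O(m)$ constraints on each of $n$ ranks. The next construction shows that this repetition is unavoidable.

**Proposition 2.** *For all $n$ and $d$, there are a polytope $\mathcal X$, a linear cost $c$, and polytopes $C^1,\dots,C^J$ with $J\ge(n+1)m/16$ that have the following property. For every $S\subseteq\{1,\dots,J\}$, the program with constraints $\{C^j\mid j\in S\}$ has a unique optimal solution, and this solution violates every $C^j$ with $j\notin S$.*

The construction stores the rows of a binary matrix in the same variables at different scales. Two integer variables read one row and confine the decision to a face of $\mathcal X$. On that face, the next row becomes readable.

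**Theorem 2.** *Let $\epsilon\le1/4$ and $\beta\le1/2$. If*
$$N\le\max\Big\{\frac{(n+1)m}{256\,\epsilon},\ \frac{\ln(1/\beta)}{4\epsilon}\Big\},$$
*then the scenario program fails with probability greater than $\beta$ on some instance.*

Together, Theorems 1 and 2 give the sample size
$$\Theta\!\left(\frac{(n+1)(n+d)+\ln(1/\beta)}{\epsilon}\right).$$
The optimal solutions in Proposition 2 are unique, so no other tie-breaking rule avoids the lower bound.

## 4. Sample Approximation with Violations

When $\alpha>0$, a union bound over the possible sets of discarded constraints introduces a logarithm. This section shows that optimality of the discarding removes it.

### 4.1. The Residual Violation Budget

Fix a family $\mathcal F$, and let $v(x)$ be the set of indices of the members that $x$ violates. Call a point *basic* if it equals $x(\mathcal G)$ for some subfamily $\mathcal G$.

**Lemma 3.** *For $\ell>0$, at most $e^{2D}(1+\ell/D)^D$ basic points satisfy $|v(x)|\le\ell$.*

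This count ignores whether a point uses its violations efficiently. For $U,g>0$, let $\mathcal H(U,g)$ consist of the basic points $x$ such that
$$|v(x)|\le U,\qquad |v(x')|\ge U-g\quad\forall x'\in\mathcal X\cap\mathbb M\text{ with }x'\preceq x.$$
Thus, $g$ bounds the part of the violation budget $U$ that any point at least as cheap as $x$ can leave unused.

**Lemma 4.** *Let $g\le\rho\le U$. If $\mathcal H'\subseteq\mathcal H(U,g)$ and $|v(x)\,\triangle\,v(x')|>6\rho$ for all distinct $x,x'\in\mathcal H'$, then $|\mathcal H'|\le(725\,U/\rho)^D$.*

Solving a small subsample of the constraints satisfied by $x$ gives a point that is at least as cheap and has few new violations. This approximation is one-sided, because the new point might repair many violations of $x$. The residual budget limits such repairs and makes the approximation two-sided.

### 4.2. Statistical Guarantee

**Theorem 3.** *There is an absolute constant $\kappa\ge2$ such that, with $\gamma=\epsilon-\alpha$, problem (2) fails with probability at most $\beta$ whenever*
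$$N\ge\kappa\,\frac{\epsilon\,(D+\ln(1/\beta))}{\gamma^2}.$$

As in Luedtke and Ahmed (2008), a single tail bound adds a guarantee on cost.

**Corollary 1.** *Let $N$ be as in Theorem 3, and fix $x^\star\in\mathcal X\cap\mathbb M$ with $V(x^\star)\le\epsilon-2\gamma$. With probability at least $1-2\beta$, problem (2) is feasible, $\hat x$ is feasible for (1), and $c(\hat x)\le c(x^\star)$.*

The usual paired construction from agnostic learning gives a converse.

**Proposition 3.** *Let $\epsilon\le1/4$ and $m/(2\epsilon)\le N\le\epsilon m/(128\gamma^2)$. There is an instance with $\mathcal X=[0,1]^m$ on which (2) fails with probability at least $m/(m+64)$.*

Hence, for fixed $\beta<1/65$, $\epsilon\le1/4$, and $\gamma\le\epsilon/16$, continuous and mixed-binary programs have sample size $\Theta(\epsilon m/\gamma^2)$. For general integer variables, Theorem 3 and Proposition 3 differ by a factor $O(n+1)$.

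## 5. Conclusion

We determine the distribution-free sample size of the scenario program with convex constraints and integer variables. Choosing the lattice slab that is most expensive to leave replaces an exponential certificate by one of size $O((n+1)(n+d))$, and a polyhedral construction shows that this order is necessary. Retaining the unused violation budget also gives a guarantee without a logarithmic factor for optimal discarding.

Two questions remain. We do not close the factor $O(n+1)$ for the sample approximation with general integer variables. Moreover, our lower bounds concern the solutions of (2), and they do not exclude a different estimator that needs fewer samples.

## Appendix A. Proofs

### A.1. Proofs for Section 2

**Proof of Lemma 1.** Assume $\mathcal F\ne\varnothing$, and let $y=\min(Y\cap\mathcal R(\mathcal F))$. The convex sets $Y\cap\mathcal X\cap C\cap\{x\mid x\prec y\}$, for $C\in\mathcal F$, have empty intersection. By Helly's theorem in the affine hull of $Y$, at most $r+1$ of them already have empty intersection. For the corresponding subfamily, the minimum is at least $y$. It is at most $y$ because deleting constraints cannot increase a minimum. ■

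**Proof of Lemma 2.** Write $x(\mathcal F)=(\hat z,\hat u)$, and let $Y=\{x\in\mathcal R(\mathcal F)\cap A\mid x\prec x(\mathcal F)\}$. If $Y$ is empty, take any integer vector $a$ with $a^\top z$ nonconstant on $A$, set $b=a^\top\hat z-1$, and apply (3).

Otherwise, let $Q$ be the projection of $Y$ onto the $z$-coordinates. It is bounded and convex, and optimality of $x(\mathcal F)$ implies that it contains no integer point. The open segment from any point of $Y$ to $x(\mathcal F)$ lies in $Y$. Hence $\hat z$ belongs to the closure $\bar Q$.

Shrink $\bar Q$ by a factor $1/2$ about a point in its relative interior. The result is a compact subset of $Q$. A small closed neighborhood of it, within the projection of $A$, is a convex body that still contains no integer point.

The integer points in the projection of $A$ form a translate of a primitive sublattice of $\mathbb Z^n$. Every integer-valued linear functional on such a sublattice extends to $\mathbb Z^n$. The flatness theorem therefore gives $a\in\mathbb Z^n$ such that $a^\top z$ is nonconstant on $A$ and varies by at most $2\kappa_0n^2<w$ on $\bar Q$.

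With $b=\lceil\min_{z\in\bar Q}a^\top z\rceil-1$, we have $b<a^\top z<b+w+1$ on $\bar Q$. The slab $(a,b)$ thus contains $Y$ and $x(\mathcal F)$, and (3) completes the proof. ■

**Proof of Proposition 1.** Suppose that the second term attains the minimum in (4). For every $t$, use the rules
$$\mathcal F\mapsto\min\big(\mathcal R(\mathcal F)\cap(\{z\}\times\mathbb R^d)\big),\qquad z\in\mathcal Z.$$
They are $(d+1)$-stable by Lemma 1, and one of them returns $x(\mathcal F)$.

Now suppose that the first term attains the minimum. Enumerate the slabs of each fiber of positive rank. For an integer $t\ge1$ and a string $j\in\{1,\dots,w\}^n$, define $\varphi_{t,j}(\mathcal F)$ as follows, starting from $A=\operatorname{aff}(\mathcal Z)\times\mathbb R^d$ and step $k=1$.

1. If $A$ has rank zero, return $\min(\mathcal R(\mathcal F)\cap A)$.
2. Among the first $t$ slabs of $A$, select $\sigma=(a,b)$ with the largest $\vartheta(\sigma,\mathcal F)$, taking the earliest in case of a tie.
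3. Replace $A$ by the fiber spanned by those $z\in\mathcal Z$ in the projection of $A$ that satisfy $a^\top z=b+j_k$. If there is no such $z$, return $\infty$. Otherwise, increase $k$ and repeat.

The rank decreases at each step, so at most $n$ slabs are selected. The set $\Phi_t=\{\varphi_{t,j}\}_j$ has at most $w^n\le e^D$ members.

*Stability.* Apply Lemma 1 to both sides of each selected slab and to the final fiber. The union $\mathcal G$ of these certificates has at most $(2n+1)(m+1)\le D$ members. Let $\mathcal G\subseteq\mathcal F'\subseteq\mathcal F$, and suppose that the runs on $\mathcal F$ and $\mathcal F'$ have reached the same fiber. The slab selected for $\mathcal F$ has the same value $\vartheta$ under $\mathcal F'$. The value of every other slab can only decrease, and all earlier slabs had strictly smaller values. Hence the same slab is selected. By induction the two runs agree, and they return the same output.

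*Coverage.* Let $x(\mathcal F)\ne\infty$. There are finitely many fibers. Thus, for all large $t$, each fiber of positive rank containing $x(\mathcal F)$ has a slab from Lemma 2 among its first $t$ slabs. In such a fiber, the selected slab also satisfies $\vartheta\succ x(\mathcal F)$, so it contains $x(\mathcal F)$ by (3). Some choice of $j_k$ therefore keeps $x(\mathcal F)$ in the next fiber. A fiber of rank zero is contained in $\mathbb M$, so the corresponding run returns $x(\mathcal F)$. ■

### A.2. Proofs for Section 3

**Proof of Theorem 1.** Let $\mathcal F$ be the sample, and fix a $D$-stable rule $\varphi$. Form $2D$ disjoint blocks of $\lfloor N/(2D)\rfloor$ samples. For a set $I$ of $D$ blocks, let $\mathcal F_I$ consist of these blocks and the samples belonging to no block.

The certificate of $\varphi(\mathcal F)$ is contained in some $\mathcal F_I$. For this $I$, we have $\varphi(\mathcal F_I)=\varphi(\mathcal F)$. If this output is a point, it satisfies all samples outside $\mathcal F_I$. For each fixed $I$, those samples are independent of $\mathcal F_I$, and there are at least $N/2-D$ of them. Consequently,
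$$\Pr\big[\varphi(\mathcal F)\ne\infty,\ V(\varphi(\mathcal F))>\epsilon\big]\le\binom{2D}{D}(1-\epsilon)^{N/2-D}\le4^De^{-\epsilon(N/2-D)}.$$
Take a union bound over $\Phi_t$ and let $t\to\infty$. By Proposition 1 and Fatou's lemma, the failure probability is at most $(4e)^De^{-\epsilon(N/2-D)}$. The assumed sample size gives $\epsilon(N/2-D)\ge3D+\ln(1/\beta)$, and $4e<e^3$. ■

**Proof of Proposition 2.** If $n\le3$, take $\mathcal X=[0,1]^m$, $c(x)=\sum_jx_j$, and $C^j=\mathcal X\cap\{x\mid x_j=1\}$. Then $J=m$, and the optimal solution for $S$ is its indicator vector.

Suppose $n\ge4$, and set $q=\lfloor n/4\rfloor$, $p=m-2q$, and $B=2^p+1$. Then $J=qp\ge(n+1)m/16$. Name $2q$ of the integer variables $r_1,s_1,\dots,r_q,s_q$, and name the remaining variables $y_1,\dots,y_p$. For each matrix $S\in\{0,1\}^{q\times p}$, define an integral point $x^S$ by
$$r_k=\sum_{i=1}^p2^{i-1}S_{ki},\qquad s_k=r_k^2,\qquad y_i=\sum_{k=1}^qB^{q-k}S_{ki}.$$
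Let $\mathcal X=\operatorname{conv}\{x^S\}$ and $C^{ki}=\operatorname{conv}\{x^S\mid S_{ki}=1\}$. Let $c$ be the linear function that reads $(r_1,s_1,\dots,r_q,s_q)$ as the digits of a number in base $4^p$. On $\mathcal X\cap\mathbb M$, it orders these coordinates lexicographically.

Fix a matrix $S$ and impose the constraints $C^{ki}$ with $S_{ki}=1$. The point $x^S$ is feasible. Let $x\in\mathbb M$ be any feasible point with $c(x)\le c(x^S)$. We show by induction on $k$ that $x$ and $x^S$ agree in $(r_k,s_k)$.

Assume agreement for all $h<k$. Consider any representation of $x$ as a convex combination of points $x^{S'}$. Under its weights, $r_h$ has variance $s_h-r_h^2=0$. Since $r_h$ determines row $h$, every matrix $S'$ in the representation agrees with $S$ in its first $k-1$ rows. Define the affine functions
$$\bar y_i=B^{k-q}\Big(y_i-\sum_{h<k}B^{q-h}S_{hi}\Big).$$
At each such point $x^{S'}$, we have $S'_{ki}\le\bar y_i\le S'_{ki}+2^{-p}$. Averaging shows that $x$ satisfies
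$$\bar y_i\ge0,\qquad r_k\ge\sum_i2^{i-1}\bar y_i-(1-2^{-p}).$$
If $S_{ki}=1$, then $x\in C^{ki}$ has a representation in which every $S'_{ki}=1$, so $\bar y_i\ge1$. It follows that $r_k(x)>r_k(x^S)-1$. Integrality and the cost bound give $r_k(x)=r_k(x^S)$. Convexity gives $s_k(x)\ge r_k(x)^2$, and the cost bound then gives $s_k(x)=s_k(x^S)$. This completes the induction.

After step $q$, the variance argument shows that every representation of $x$ uses only $x^S$. Hence $x=x^S$, and $x^S\notin C^{ki}$ whenever $S_{ki}=0$. ■

**Proof of Theorem 2.** Use the instance of Proposition 2. Give each $C^j$ probability $4\epsilon/J$, and assign the remaining probability to $\mathbb R^m$. If $N\le J/(16\epsilon)$, the expected number of nontrivial samples is at most $J/4$. By Markov's inequality, fewer than $3J/4$ of the sets appear with probability at least $2/3$. The solution then violates more than $J/4$ sets, so $V(\hat x)>\epsilon$.

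For the second term, give $C^1$ probability $2\epsilon$ and $\mathbb R^m$ the rest. The program fails whenever $C^1$ is not sampled. This has probability $(1-2\epsilon)^N>e^{-4\epsilon N}\ge\beta$. ■

### A.3. Proofs for Section 4

**Proof of Lemma 3.** Choose $t$ so large that Proposition 1 applies to every feasible subfamily of $\mathcal F$. Let $x$ be basic with $|v(x)|\le\ell$, and let $\mathcal F_x$ consist of the members satisfied by $x$. Then $x=x(\mathcal F_x)$. Hence $x=\varphi(\mathcal F_x)$ for some $\varphi\in\Phi_t$, with a certificate $\mathcal G\subseteq\mathcal F_x$ of size at most $D$.

Keep each member of $\mathcal F$ independently with probability $\pi=D/(D+\ell)$. With probability at least $\pi^D(1-\pi)^\ell$, the retained family $\mathcal F'$ satisfies $\mathcal G\subseteq\mathcal F'\subseteq\mathcal F_x$, and then $x=\varphi(\mathcal F')$. Each $\mathcal F'$ produces at most $e^D$ outputs under $\Phi_t$. The number of points is therefore at most
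$$e^D\pi^{-D}(1-\pi)^{-\ell}\le e^{2D}(1+\ell/D)^D.\qquad\blacksquare$$

**Proof of Lemma 4.** Assume $|\mathcal H'|\ge2$, so that $\rho<|\mathcal F|$. Draw $T=\lceil11D|\mathcal F|/\rho\rceil\le12D|\mathcal F|/\rho$ members uniformly with replacement, and call the resulting family $\mathcal T$. For $x\in\mathcal H'$, let $x^{\mathcal T}$ be the solution after deleting the draws that $x$ violates. Since $x$ remains feasible, $x^{\mathcal T}\preceq x$.

Apply Theorem 1, with risk limit $\rho/|\mathcal F|$ and $\beta=1/4$, to the distribution that draws a uniform member and replaces it by $\mathbb R^m$ if $x$ violates it. With probability at least $3/4$,
$$|v(x^{\mathcal T})\setminus v(x)|\le\rho.$$
By Markov's inequality, with probability at least $3/4$, at most $\ell=48DU/\rho$ draws are deleted. Call $x$ *good* if both events occur. Some realization of $\mathcal T$ makes at least half of $\mathcal H'$ good.

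For a good point, the definition of $\mathcal H(U,g)$ gives
$$|v(x)\setminus v(x^{\mathcal T})|=|v(x)|-|v(x^{\mathcal T})|+|v(x^{\mathcal T})\setminus v(x)|\le g+\rho.$$
Thus $|v(x)\,\triangle\,v(x^{\mathcal T})|\le3\rho$, and distinct good points have distinct images $x^{\mathcal T}$. Each image is basic for $\mathcal T$ and violates at most $\ell$ of its members. Lemma 3 gives
$$|\mathcal H'|\le2e^{2D}(1+48U/\rho)^D\le(725\,U/\rho)^D.\qquad\blacksquare$$

**Proof of Theorem 3.** Set $k=\alpha N$, $\Delta=\gamma N/2$, and $\lambda=\gamma^2N/(2\epsilon)$. The hypothesis is $\lambda\ge(\kappa/2)(D+\ln(1/\beta))$.

*Step 1: symmetrization.* Draw an independent second sample of size $N$. Let $E$ be the event that (2) is feasible and $\hat x$ violates at least $k+\Delta$ members of the second sample. Given failure, Chebyshev's inequality shows that $E$ has conditional probability at least $1-2/\lambda\ge1/2$. The failure probability is therefore at most $2\Pr[E]$.

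Pair the two samples and condition on the resulting family $\mathcal F$ of $2N$ sets. Independent fair signs decide which member of each pair belongs to the first sample. For a set $S$ of indices, let $Z(S)$ be the number of its elements in the second sample minus the number in the first. On $E$, the point $\hat x$ is basic for $\mathcal F$ and satisfies
$$Z(v(\hat x))\ge\Delta,\qquad|v(\hat x)|\le2k+Z(v(\hat x)).\tag{5}$$

*Step 2: a fixed comparison point.* Let
$$x^\circ=\min\{x\in\mathcal X\cap\mathbb M\mid|v(x)|\le2k-\Delta\},$$
which does not depend on the signs. Suppose that $E$ occurs and $x^\circ\preceq\hat x$. If $x^\circ=\hat x$, then $Z(v(x^\circ))\ge\Delta$. Otherwise, $x^\circ$ violates more than $k$ members of the first sample, so $Z(v(x^\circ))<-\Delta$. By Hoeffding's inequality, this case has probability at most $2e^{-\Delta^2/(4k)}\le2e^{-\lambda/8}$. It cannot occur when $k=0$.

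In the remaining case, every $x'\in\mathcal X\cap\mathbb M$ with $x'\preceq\hat x$ has $|v(x')|>2k-\Delta$. Choose $R=2^{s+1}\Delta$, with integer $s\ge0$, such that $R/2\le Z(v(\hat x))<R$. By (5),
$$\hat x\in\mathcal H(U,g),\qquad U=2k+R,\qquad g=R+\Delta\le\tfrac32R.\tag{6}$$

*Step 3: chaining.* Fix $s$, and equip $\{v(x)\mid x\in\mathcal H(U,g)\}\cup\{\varnothing\}$ with the metric $|S\,\triangle\,S'|^{1/2}$. Each increment $Z(S)-Z(S')$ is a sum of independent signs whose squared coefficients total at most $2|S\,\triangle\,S'|$.

Let $\mathcal N(r)$ denote the covering numbers of this space. Dudley's inequality (Vershynin 2018, Theorem 8.1.6) states that, for every $\tau\ge0$, with probability at least $1-2e^{-\tau^2}$, the oscillation of $Z$ is at most an absolute constant times
$$\int_0^\infty\sqrt{\ln\mathcal N(r)}\,dr+\tau\cdot\text{diameter}.$$
The diameter is at most $\sqrt{2U}$, and $\mathcal N(r)=1$ for $r^2\ge U$. Lemma 4 gives $\mathcal N(r)\le2(4350\,U/r^2)^D$ for $6g\le r^2\le U$. Lemma 3 gives $\mathcal N(r)\le2e^{2D}(1+U/D)^D$ for every $r$. Since $Z(\varnothing)=0$, there is an absolute constant $\kappa_1$ such that, with probability at least $1-2e^{-\tau^2}$,
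$$\max_{x\in\mathcal H(U,g)}|Z(v(x))|\le\kappa_1\Big(\sqrt{UD}+\sqrt{gD\ln(2+U/D)}+\tau\sqrt U\Big).\tag{7}$$

Because $R/U$ increases with $R$, and $4\Delta^2/(2k+2\Delta)\ge\lambda$, we have $R^2/U\ge2^s\lambda$. Put $\eta=\sqrt{D/\lambda}\le\sqrt{2/\kappa}\le1$. Then $\sqrt{UD}\le\eta R$. Since $U\ge R$, we also have $D\le\eta^2R$. The inequality $\ln(2+y)\le1+\sqrt y$ now gives
$$D\ln(2+U/D)\le D+\sqrt{UD}\le2\eta R.$$
The first two terms on the right of (7) thus contribute at most $\kappa_1(\eta+\sqrt{3\eta})R$, which is less than $R/4$ when $\kappa$ is large. Taking $\tau=R/(4\kappa_1\sqrt U)$ makes the entire right side less than $R/2$. Hence the case (6) occurs for this $s$ with probability at most $2\exp(-2^s\lambda/(16\kappa_1^2))$.

Summing over $s$ and including Steps 1 and 2, the failure probability is at most
$$4e^{-\lambda/8}+4\sum_{s\ge0}\exp\!\Big(-\frac{2^s\lambda}{16\kappa_1^2}\Big).$$
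This is at most $\beta$ for a sufficiently large absolute constant $\kappa$. ■

**Proof of Corollary 1.** Since $V(x^\star)\le\alpha-\gamma$, Bernstein's inequality shows that $x^\star$ is infeasible for (2) with probability at most $e^{-\gamma^2N/(2\epsilon)}\le\beta$. Combine this with Theorem 3. ■

**Proof of Proposition 3.** Put $\epsilon'=\epsilon+\gamma\le1/2$. Give each of the $2m$ halfspaces $\{x_j\le0\}$ and $\{x_j\ge1\}$ probability $\epsilon'/m$, and assign the rest to $\mathbb R^m$. Every point has $V(x)\ge\epsilon'>\epsilon$, so (2) fails whenever it is feasible.

Let $N_j^-$ and $N_j^+$ count the samples of the two halfspaces in pair $j$. Some binary point violates exactly $W=\sum_j\min\{N_j^-,N_j^+\}$ samples. The variable $Y=N_j^+-N_j^-$ has second moment $\sigma^2=2N\epsilon'/m\ge1$ and fourth moment at most $\sigma^2+3\sigma^4\le4\sigma^4$. Hölder's inequality gives $\mathbb E|Y|\ge\sigma/2$. Therefore
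$$\mathbb EW\le N\epsilon'-2h,\qquad h=\tfrac18\sqrt{2N\epsilon'm}.$$
Replacing one sample changes $W$ by at most one, and only if the old or new sample is nontrivial. The Efron–Stein inequality thus gives $\operatorname{Var}W\le2N\epsilon'$.

The upper bound on $N$ implies $2\gamma N\le h$, so $\alpha N=N\epsilon'-2\gamma N\ge\mathbb EW+h$. By Cantelli's inequality,
$$\Pr[W\le\alpha N]\ge\frac{h^2}{h^2+2N\epsilon'}=\frac{m}{m+64}.\qquad\blacksquare$$
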